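# Limits to the stabilization of bright soliton stripes in the hyperbolic-dispersion nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far a channel potential can stabilize a bright soliton stripe in the cubic nonlinear Schrödinger equation with hyperbolic dispersion. We first prove a sum rule, with a sharp constant, which bounds a weighted integral of the transverse growth rate from below by a strictly positive number. It holds for every positive stripe or filament in every potential, so the complete stabilization reported earlier from numerical computations cannot occur. For rapidly decaying channels, including Gaussian ones, we then show that all large wavenumbers outside a discrete set are unstable. Finally, we construct channels in which a stripe of prescribed power is stable in an arbitrarily wide band of wavenumbers and has an arbitrarily small growth rate outside it.

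## I. Introduction

The nonlinear Schrödinger (NLS) equation with hyperbolic dispersion describes wave packets on deep water, as well as light in self-focusing waveguides with normal group-velocity dispersion [1]. Its bright soliton stripes are transversely unstable in free space. Zakharov and Rubenchik found the long-wave snaking instability [2], and the full snaking and necking spectrum was computed in Ref. [3]. Pelinovsky *et al.* established the short-wave instability by evaluating a Fermi golden rule for the explicit sech profile [4]. For the corresponding lattice model, Pelinovsky and Yang proved instability at weak coupling [5].

External potentials offer a way to control such instabilities, as shown for dark stripes [6] and gap solitons [7]. Cisneros-Ake, Carretero-González, Kevrekidis and Malomed [8] applied this idea to the hyperbolic equation. They found numerically that a Gaussian channel attenuates both snaking and necking, and concluded that a sufficiently deep one removes them completely. They also proposed to stabilize three-dimensional filaments by a fiber-like channel.

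Our objective is to settle what a channel can achieve. We show that the attenuation can be made arbitrarily strong at fixed power, but that it is never complete, for stripes or for filaments. The lower bound needs no small parameter, explicit profile or golden-rule hypothesis. All statements concern spectral stability, and none relies on numerical computation.

Section II introduces the model and states the results. The sum rule is derived in Sec. III, and short waves are treated in Sec. IV. In Sec. V we show that the sum rule is sharp and construct the attenuating channels. Section VI summarizes the findings and lists open problems.

## II. Model and Theoretical Setup

We consider
$$iu_t=-\tfrac12\nabla_x^2u+\tfrac12u_{yy}-|u|^2u+V(x)u,\qquad x\in\mathbb R^d, \tag{1}$$
with $V$ real, locally bounded and bounded from below. A stripe ($d=1$) or filament ($d\ge2$) is a solution $u_0(x)e^{i\mu t}$. We take $u_0\not\equiv0$ to be real, bounded, vanishing at infinity, and in the $L^2$ domain of $-\frac12\nabla^2+V$. Let $W=u_0^2$ and $w=\sup W$, and let $P=\int W\,dx$ be the power. Define
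$$L_-=-\tfrac12\nabla^2+V+\mu-W,\qquad L_0=L_--W,\qquad L_+=L_--2W,$$
so that $L_-u_0=0$. Multiplication by $W$ is relatively compact with respect to these operators. We denote the bottoms of the spectra of $L_0$ and $L_+$ by $E_0$ and $E_+$. Testing with $u_0$ shows that both are negative.

Substituting
$$u=\big[u_0+f(x)e^{i(ky+\omega t)}+g^*(x)e^{-i(ky+\omega^*t)}\big]e^{i\mu t}$$
in Eq. (1) and linearizing gives
$$(L_0-z_1)f=Wg,\qquad (L_0-z_2)g=Wf, \tag{2}$$
where $\kappa=k^2/2$, $z_1=\kappa-\omega$ and $z_2=\kappa+\omega$. Thus $\omega$ is an eigenvalue of
$$M(\kappa)=\begin{pmatrix}\kappa-L_0&W\\-W&L_0-\kappa\end{pmatrix}.$$
The spectrum is invariant under $\omega\to-\omega$ and, for real $\kappa$, under conjugation. For real $\kappa$ its nonreal part consists of isolated eigenvalues of finite multiplicity, which persist under small changes of $\kappa$. The growth rate
$$\gamma(k)=\sup\{\operatorname{Im}\omega:\ \omega\in\operatorname{spec}M(k^2/2)\}$$
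is therefore lower semicontinuous, and $0\le\gamma\le w$.

**Theorem 1.** *For every $d$, every $V$ and every $u_0>0$,*
$$\int_{-\infty}^{\infty}\frac{\gamma(k)\,dk}{\sqrt{k^2+2|E_+|}}\ \ge\ \pi\Big(E_0-\frac{E_+}{2}\Big)\ >\ 0. \tag{3}$$
*In particular, a nonempty open set of wavenumbers is unstable. The constant $\pi$ cannot be increased.*

**Theorem 2.** *Let $d=1$ and $\mu>0$, and let $V$ decay faster than every exponential. For every stripe, positive or not, there is $k_1$ such that $\gamma(k)>0$ for all $k>k_1$ outside a discrete set.*

**Theorem 3.** *Let $d=1$. For any $P,K,\varepsilon>0$ there is a smooth, even, exponentially decaying $V$ which supports a positive stripe of power $P$ with $\gamma(k)=0$ for $|k|\le K$ and $\gamma(k)\le\varepsilon$ for all $k$.*

We use analytic perturbation theory [9], the standard positivity properties of Schrödinger operators [10], and the theory of linear differential equations [11]. Scalar products are antilinear in the first argument. Pairing Eqs. (2) with $f$ and $g$ and adding gives, for any complex $z_1,z_2$,
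$$\operatorname{Im}z_1\,\|f\|^2+\operatorname{Im}z_2\,\|g\|^2=0. \tag{4}$$

## III. A sum rule for the growth rate

In this section $u_0>0$. Then $L_-\ge0$, and $E_0$, $E_+$ are isolated simple eigenvalues with positive eigenfunctions. Let $\varphi$ be the normalized ground state of $L_0$. Since $L_+=2L_0-L_-$,
$$E_0-E_+/2\ \ge\ \tfrac12\langle\varphi,L_-\varphi\rangle .$$
If the right side vanished, we would have $L_-\varphi=0$, hence $W\equiv-E_0$, which is impossible. This proves the second inequality in (3).

For the first one we continue $\kappa$ into the upper half-plane, in the spirit of Kramers–Kronig sum rules. The negative $\kappa$ axis describes the *elliptic* NLS equation, whose instability band is $-\ell<\kappa<0$ with $\ell=|E_+|$. The maximum principle links this band to the hyperbolic problem on the positive axis.

### A. Complex wavenumbers

Let $\operatorname{Im}\kappa>0$. By relative compactness, the spectrum of $M(\kappa)$ off the half-lines $\pm(\kappa-[0,\infty))$ consists of isolated eigenvalues of finite multiplicity. Let $S(\kappa)$ be the set of eigenvalues with $\operatorname{Im}\omega\ge0$. For these, Eq. (4) gives $\|g\|<\|f\|$ and $\operatorname{Im}\omega\ge\operatorname{Im}\kappa$. The first of Eqs. (2) then places $z_1$ within distance $w$ of the spectrum of $L_0$, so
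$$\operatorname{Re}z_1\ge E_0-w,\qquad -w\le\operatorname{Im}z_1\le0. \tag{5}$$

Introduce $m=\sqrt{\kappa/(\kappa+\ell)}$, with $0<\arg m<\pi/2$, and
$$G=\kappa-m\omega=\frac{\ell m^2}{1+m}+mz_1,\qquad h(\kappa,\omega)=-\operatorname{Im}G. \tag{6}$$
The argument of $m^2/(1+m)$ lies in $(0,\pi)$. Hence, whenever (5) holds,
$$h\le-\operatorname{Re}z_1\operatorname{Im}m+|\operatorname{Im}z_1|\operatorname{Re}m\le C|m|. \tag{7}$$

We claim that
$$\Phi(\kappa)=\max\Big\{0,\ \sup_{\omega\in S(\kappa)}h(\kappa,\omega)\Big\}$$
is continuous and subharmonic. Fix $c>0$ and $\kappa_0$. By (5) and (7), for $\kappa$ near $\kappa_0$ the points of $S(\kappa)$ with $h\ge c$ stay in a compact set away from the half-lines. They are therefore captured by the Riesz projection onto finitely many eigenvalues in $S(\kappa_0)$.

On the range of that projection, $mM(\kappa)-\kappa$ is similar to a holomorphic matrix $A(\kappa)$. Locally,
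$$\max\{\Phi,c\}=\max\{c,\ \log r(e^{-iA(\kappa)})\},$$
where $r$ is the spectral radius. The logarithm of the spectral radius of a holomorphic matrix is subharmonic, by Vesentini's theorem [12]. Letting $c\downarrow0$ proves the claim.

### B. Boundary values

Let $\kappa_n\to s\in\mathbb R\setminus\{-\ell,0\}$ and $\omega_n\in S(\kappa_n)$. We first show that
$$s<0,\quad \omega_n\to\omega_\infty\quad\Longrightarrow\quad\operatorname{Re}\omega_\infty\le0. \tag{8}$$
Equations (2) give $(L_--\kappa)(f-g)=-\omega(f+g)$. The number $D=\langle f-g,(L_--\kappa)(f-g)\rangle$ thus satisfies
$$\operatorname{Re}(\omega^*D)=-|\omega|^2(\|f\|^2-\|g\|^2)<0.$$
Since $L_-\ge0$, we have $\arg D\to0$ as $\kappa_n\to s<0$, and (8) follows.

Suppose now that $h(\kappa_n,\omega_n)\to h_\infty>0$.

If $-\ell<s<0$, then $m(s)=i|m(s)|$, and (5) and (7) show that $\omega_n$ is bounded. A limit point satisfies $h_\infty=|m(s)|\operatorname{Re}\omega_\infty$, contradicting (8).

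If $s<-\ell$ or $s>0$, then $m(s)>0$, and (7) keeps $\operatorname{Im}\omega_n$ away from zero. By (5), the sequence can be unbounded only if $\operatorname{Re}\omega_n\to-\infty$ along a subsequence. In that case $\operatorname{Re}z_2\to-\infty$, so $\|g\|/\|f\|\to0$, and Eq. (4) forces $\operatorname{Im}\omega_n\to0$, a contradiction. Hence there is a limit point $\omega_\infty\in\operatorname{spec}M(s)$ with $h_\infty=m(s)\operatorname{Im}\omega_\infty$. For $s<-\ell$ this is impossible, because $L_\pm-s$ are positive and the spectrum is real. For $s>0$ it gives $h_\infty\le m(s)\gamma(\sqrt{2s})$.

We compare $\Phi$ with the bounded Poisson integral
$$\Pi(\kappa)=\frac{\operatorname{Im}\kappa}{\pi}\int_0^\infty\frac{m(s')\gamma(\sqrt{2s'})}{|s'-\kappa|^2}\,ds' .$$
As $\gamma$ is lower semicontinuous, $\limsup(\Phi-\Pi)\le0$ at every real point other than $-\ell$ and $0$. By (7), $\Phi$ is bounded apart from a possible $O(|\kappa+\ell|^{-1/2})$ singularity. Subtracting the positive harmonic function $\epsilon\operatorname{Re}[-i(\kappa+\ell)]^{-2/3}$ therefore makes $\Phi-\Pi$ bounded above. For such functions the maximum principle allows finitely many exceptional boundary points [12]. Letting $\epsilon\downarrow0$, we obtain
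$$h(\kappa,\omega)\le\Pi(\kappa)\qquad\text{for all }\omega\in S(\kappa). \tag{9}$$

### C. The elliptic necking branch

For $s<0$ and $\tau<s^2$, let $\Lambda(s,\tau)$ be the bottom of the spectrum of
$$T=L_+-s-\tau(L_--s)^{-1}.$$
The operator $T+2W$ is a function of $L_-$ bounded below by a positive constant. Hence $\Lambda$ is an isolated eigenvalue whenever $\Lambda\le0$. It is continuous and nonincreasing in $\tau$, and strictly decreasing where $\Lambda\le0$.

For $\tau<-w^2$ we have $T+2W\ge2\sqrt{|\tau|}>2w$, so $\Lambda>0$. For $\tau=s^2+2s\langle u_0,Wu_0\rangle/P$, testing with $u_0$ gives $\Lambda\le0$. Thus $\Lambda(s,\cdot)$ has a unique zero $\Omega(s)\in[-w^2,s^2)$, which is continuous in $s$.

Since $\Lambda(s,0)=-\ell-s$, the sign of $\Omega$ is that of $-\ell-s$. Since $E_+$ is simple, the implicit function theorem shows that $\Omega$ is analytic near its zero $s=-\ell$.

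Set $\omega(s)=-\sqrt\Omega$ for $s<-\ell$, and $\omega(s)=i\sqrt{-\Omega}$ for $-\ell<s<0$. If $Ta=0$ and $b=-\omega(L_--s)^{-1}a$, then $(f,g)=(a+b,a-b)$ solves Eqs. (2). The eigenvalue $\omega(s)$ is isolated because $\Omega<s^2$. On this branch,
$$G(s)=s+\sqrt{\frac{s\,\Omega(s)}{s+\ell}} .$$
This function is real and continuous on $(-\infty,0)$, including at $-\ell$, and $G(0^-)=0$.

As $s\to-\infty$ we have $z_2\le s$. Eliminating $g$ from Eqs. (2) then gives $z_1\ge E_0-w^2/(E_0-s)$. Since $m\to1$, Eq. (6) yields
$$\liminf_{s\to-\infty}G(s)\ge\ell/2+E_0. \tag{10}$$

Outside a discrete set of exceptional points in each of the two intervals, $\omega(s)$ extends locally to a holomorphic eigenvalue of $M(\kappa)$ [9]. This eigenvalue lies in $S(\kappa)$ for small $\operatorname{Im}\kappa>0$. For $s>-\ell$ this is immediate. For $s<-\ell$, the eigenvalue $-\omega$ would otherwise violate (8).

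We may therefore apply (9), divide by $\operatorname{Im}\kappa$, and let $\operatorname{Im}\kappa\downarrow0$:
$$-G'(s)\le\frac1\pi\int_0^\infty\frac{m(s')\gamma(\sqrt{2s'})}{(s'-s)^2}\,ds' .$$
Integrating over $s<0$ and using (10), we find
$$E_0+\frac\ell2\le\frac1\pi\int_0^\infty\frac{\gamma(\sqrt{2s'})\,ds'}{\sqrt{s'(s'+\ell)}} .$$
The substitution $s'=k^2/2$ gives (3). Sharpness is shown in Sec. V A.

### D. Consequences

The Gaussian channels of Ref. [8] are covered for every depth and width, and so are the fiber-like channels proposed there. If $V$ and $u_0$ are even, the proof can be carried out on even functions alone. The *necking* modes by themselves then satisfy (3), whether or not snaking has been removed.

The proof used only that $L_-\ge0$, that $L_-u_0=0$, that $W$ is bounded, positive, nonconstant and relatively compact, and that the ground states are simple and positive. These properties also hold for the positive line solitons of the lattice model with hyperbolic dispersion in Ref. [5]. Their instability, proved there for weak coupling (Theorem 4 of that work), thus holds for every coupling.

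## IV. Short-wave instability in decaying channels

We now prove Theorem 2. Put $\alpha=\sqrt{2\mu}$. Then $u_0$ is asymptotic to a nonzero multiple of $e^{-\alpha|x|}$ at each end, and $E_0$ is again a simple isolated eigenvalue with eigenfunction $\varphi>0$.

### A. Reduction to the radiation amplitudes

This step follows the strategy of Ref. [4]. Write $z_2=z=\mu+p^2/2$. The second of Eqs. (2) becomes
$$g(x)=\frac ip\int e^{ip|x-x'|}\,[Wf-(V-2W)g](x')\,dx' . \tag{11}$$
For $\operatorname{Im}p>-\alpha/2$ and large $|p|$, this is a contraction in the norm $\|e^{-\alpha|x|}g\|$. Its solution $g=R(p)Wf$ is holomorphic in $p$, and $\|WR(p)W\|=O(1/|p|)$. For $\operatorname{Im}p>0$, $R(p)$ is the resolvent $(L_0-z)^{-1}$.

Consequently, $L_0-WR(p)W$ has exactly one eigenvalue near $E_0$. It is simple and holomorphic, and we write it as $\eta(p)=E_0+O(1/|p|)$. We normalize its eigenfunction by $\langle\varphi,f\rangle=1$.

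For real $p$, Eq. (11) gives $g\sim a_\pm e^{ip|x|}$ as $x\to\pm\infty$. Integration by parts in Eqs. (2), with $z_1=\eta$, yields
$$\operatorname{Im}\eta\,\|f\|^2=-\tfrac p2\big(|a_+|^2+|a_-|^2\big). \tag{12}$$

The condition $z_1+z_2=k^2$ reads $\eta(p)+\mu+p^2/2=k^2$. Cauchy's estimate gives $\eta'=O(1/|p|)$ near the real axis. By contraction, for large $k$ there is a root $p(k)=\sqrt2k+O(1/k)$, analytic in $k$. It satisfies
$$\operatorname{Re}p\,\operatorname{Im}p=-\operatorname{Im}\eta(\operatorname{Re}p)+O(|\operatorname{Im}p|/k),$$
so $\operatorname{Im}p\ge0$ by (12).

Wherever $\operatorname{Im}p(k)>0$, the pair $(f,g)$ is square integrable and $\operatorname{Im}\omega=\operatorname{Re}p\operatorname{Im}p>0$. By analyticity, Theorem 2 follows unless $\operatorname{Im}p(k)\equiv0$.

### B. The radiation cannot vanish identically

Assume $\operatorname{Im}p(k)\equiv0$. We shall reach a contradiction at a complex pole of the stripe's tail. The use of such poles to detect exponentially small radiation is familiar from Ref. [13].

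By (12), $a_\pm=0$ for all large real $p$. This means that the bracket in (11) is orthogonal to $e^{\pm ipx}$, so $g$ also solves (11) with $p$ replaced by $-p$. By uniqueness, $\eta$, $f$ and $g$ agree at $\pm p$. They are therefore single-valued holomorphic functions of $z$ for large $|z|$. The same holds for $\beta=\sqrt{2(\mu-\eta)}$, which tends to $\beta_\infty=\sqrt{2(\mu-E_0)}$.

**1. Comparison with the free tail.** Choose $x_0$ and the sign so that $\pm\alpha\operatorname{sech}\alpha(x-x_0)$ has the same leading term as $u_0$ at $+\infty$. Subtracting the Volterra equations of the two profiles and applying Gronwall's inequality shows that their difference decays faster than every exponential. Up to such terms in the coefficients, Eqs. (2) coincide with
$$f''=\beta^2f-2W_\circ(2f+g),\qquad g''=-p^2g-2W_\circ(f+2g), \tag{13}$$
where $W_\circ=\alpha^2\operatorname{sech}^2\alpha(x-x_0)$.

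The fundamental matrix of (13) and its inverse grow at most exponentially, locally uniformly in $z$. Variation of constants thus gives a solution $Y(x;z)$ of (13), holomorphic in $z$, such that $Y-(f,g)$ decays faster than every exponential at $+\infty$.

Let $\theta=e^{-2\alpha(x-x_0)}$, so that $W_\circ=\sum_{j\ge1}w_j\theta^j$ with $|w_j|=4\alpha^2j$. Equations (13) have the Frobenius solution $F=e^{-\beta x}\sum_{n\ge0}c_n\theta^n$, where $c_0=(1,0)^T$ and
$$\begin{pmatrix}4\alpha n(\beta+\alpha n)&0\\0&(\beta+2\alpha n)^2+p^2\end{pmatrix}c_n=-2\begin{pmatrix}2&1\\1&2\end{pmatrix}\sum_{j=1}^nw_jc_{n-j}. \tag{14}$$
If all diagonal entries have modulus at least $c>0$, induction gives $|c_n|\le\theta_0^{-n}$, with $\theta_0>0$ depending only on $c$ and $\alpha$. Only finitely many entries can vanish near a given $z$, so $F$ is meromorphic in $z$.

For large positive $z$, the solutions of (13) that decay at $+\infty$ form a one-dimensional space. Hence $Y=\sigma(z)F$ there. By continuation this holds for all large $|z|$, with $\sigma$ meromorphic.

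**2. Absence of poles.** If $\operatorname{Im}z>0$, Eq. (4) gives $\operatorname{Im}\eta\le0$, so $\operatorname{Im}\beta\ge0$ and no diagonal entry in (14) vanishes. The same conclusion holds for $\operatorname{Im}z<0$ and for positive $z$.

Suppose that $F$ has a pole at a large negative $z_0$. Then $\sigma(z_0)=0$. The function $e^{\beta x}Y$ is holomorphic in $(z,\theta)$ near $(z_0,0)$ and equals $\sigma(z)c_0$ at $\theta=0$. Therefore $f(x;z_0)=o(e^{-\beta x})$.

However, $R$ has a positive kernel at $z_0$, and $\eta<E_0$ is the lowest eigenvalue of the self-adjoint operator $L_0-WRW$. Replacing $f$ by $|f|$ does not increase its quadratic form, so $f\ge0$ and $g>0$. The Green function of $L_0-\eta$ is positive and decays like $e^{-\beta x}$. Hence $f=(L_0-\eta)^{-1}Wg\ge ce^{-\beta x}$ for large $x$, with $c>0$. This contradiction shows that $F$ has no poles for large $|z|$.

**3. The limit $z\to\infty$.** On the circles $|p|=\beta_\infty+(2N+1)\alpha$, with $N$ a large integer, the two entries in (14) have moduli at least $4\alpha^2$ and $\alpha|p|/2$. For all large $x$, $F$ is thus bounded on these circles, uniformly in $N$. By the maximum principle it is holomorphic at $z=\infty$.

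Passing to the limit in (14), the first component $F_1$ tends to a nonzero solution of
$$\phi''=\beta_\infty^2\phi-4W_\circ\phi . \tag{15}$$
By Cauchy's formula, $\phi$ is the mean of $F_1(x;z)$ over one fixed large circle in $z$.

**4. Monodromy.** At $x_\circ=x_0+i\pi/(2\alpha)$ we have $W_\circ=-(x-x_\circ)^{-2}+O(1)$. Let $\mathcal M$ denote analytic continuation once around this regular singular point.

The indicial equations of (13) are $r(r-1)=6$ for $f+g$ and $r(r-1)=2$ for $f-g$. All four exponents are integers, so $(\mathcal M-1)^4F_1=0$ for every $z$. Averaging over the circle gives $(\mathcal M-1)^4\phi=0$.

The exponents of (15) are $(1\pm\sqrt{17})/2$, so $\mathcal M-1$ is invertible on its solutions. Thus $\phi=0$, a contradiction. This proves Theorem 2.

In particular, periodic boundary conditions in $y$ leave these stripes unstable for all but countably many periods, however short.

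## V. Using the external potential to attenuate the instability

We now prescribe the profile and read off the potential. Let $U>0$ be smooth, with $\int U^2dx=1$ and $U\propto e^{-|x|}$ for large $|x|$. Put $\rho=U^2$ and
$$u_0=\sqrt P\,U,\qquad\mu=\tfrac12,\qquad V=\frac{U''}{2U}-\frac12+P\rho . \tag{16}$$
Then $L_-=H\equiv-\frac12\partial_x^2+U''/(2U)$ does not depend on $P$. We call $U$ *single-mode* if $0$ is the only eigenvalue of $H$ and $H\psi=\frac12\psi$ has no nonzero bounded solution. Examples are built in Sec. V B.

### A. Weakly nonlinear stripes

Fix a single-mode $U$, and let $Q$ be the projection orthogonal to $U$. Define $N(z)=UQ(H-z)^{-1}U$. The Jost representation of the Green function [14] shows that $N$ is continuous up to the real axis from either side, with $\|N(z)\|\le C(1+|z|)^{-1/2}$. Set $J(z)=\operatorname{Im}\langle\rho,N(z)\rho\rangle$ for $\operatorname{Im}z\ge0$.

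Let $P$ be small, and let $\omega$ be an eigenvalue with $\operatorname{Im}\omega>0$. By symmetry we may take $\operatorname{Re}\omega\ge0$. Equations (2) read $(H-z_1)f=(H-z_2)g=P\rho(f+g)$. With $\xi=U(f+g)\ne0$ and $\mathcal N=N(z_1)+N(z_2)$, they give
$$(1-P\mathcal N)\xi=-P\Big(\frac1{z_1}+\frac1{z_2}\Big)\langle\rho,\xi\rangle\rho .$$
It follows that $\kappa>0$ and
$$\omega^2=\kappa^2+2\kappa P\langle\rho,\zeta\rangle,\qquad\zeta=(1-P\mathcal N)^{-1}\rho=\rho+O(P). \tag{17}$$
Hence $\operatorname{Re}\omega>\kappa$ and $z_2=k^2+O(P)$, uniformly in $k$.

We have $\operatorname{Im}\langle\rho,\zeta\rangle=P\operatorname{Im}\langle\zeta,\mathcal N\zeta\rangle$, and the contribution of $N(z_1)$ is nonpositive. The imaginary part of (17) therefore yields
$$\operatorname{Im}\omega\le P^2\operatorname{Im}\langle\zeta,N(z_2)\zeta\rangle .$$
For $|k|\le1/2$, the point $z_2$ stays away from the continuous spectrum $[1/2,\infty)$. The right side is then at most $CP^2\operatorname{Im}\omega$, which is impossible for small $P$. We conclude that, uniformly in $k$ as $P\to0$,
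$$\gamma(k)=0\ \ (|k|\le\tfrac12),\qquad \gamma(k)\le P^2[J(k^2)+o(1)],\qquad\gamma(k)\le\frac{CP^2}{1+|k|}. \tag{18}$$

By dominated convergence and the spectral theorem, the left side of (3) is at most
$$P^2\int_{1/2}^\infty J(E)\frac{dE}E+o(P^2)=\pi P^2\langle\rho,N(0)\rho\rangle+o(P^2).$$
Second-order perturbation theory gives $E_0-E_+/2=P^2\langle\rho,N(0)\rho\rangle+O(P^3)$, with a positive coefficient. The ratio of the two sides of (3) thus tends to $1$, which is the sharpness asserted in Theorem 1.

### B. Flat-top channels

It remains to find single-mode profiles with small $J$. Take a small $\delta>0$ and put $x_1=1+\delta^2$. Let $\rho$ be smooth, even and nonincreasing for $x\ge0$, with
$$\rho=\rho_0\quad(0\le x\le1),\qquad\rho=\delta\rho_0e^{-2(x-x_1)}\quad(x\ge x_1).$$
Normalization implies $\rho_0\le1/2$.

Write $2E=\nu^2=1+p^2$ and $\psi=Uv$. Then $H\psi=E\psi$ becomes
$$j=\rho v',\qquad j'=-\nu^2\rho v, \tag{19}$$
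and $\psi''=-p^2\psi$ for $x\ge x_1$.

First let $1\le\nu\le3/2$. On $[0,1]$ the even and odd solutions are $v=\cos\nu x$ and $v=\sin\nu x$. By (19), $v$ and $j/\rho_0$ change by $O(\delta)$ across $[1,x_1]$. Since $3/2<\pi/2$, both solutions are positive on $(0,x_1]$ for small $\delta$. At $x_1$, the ratio $\psi'/\psi=v'/v-1$ is less than $-1$ for the even solution and positive for the odd one.

At $p=0$ both solutions therefore grow linearly. On $x>0$ the even one has exactly one zero and the odd one has none. By Sturm's theorem, $U$ is single-mode.

For $p>0$, normalize the even solution by $\psi^2+\psi'^2/p^2=1$ on $x\ge x_1$. The eigenfunction expansion and Eq. (19) give
$$J(E)=\frac{I^2}{p},\qquad I=\int_{-\infty}^\infty\rho^2v\,dx=\frac2{\nu^2}\int_1^\infty\rho'j\,dx . \tag{20}$$

At $x_1$ we have $|\psi'|\le p$ and $|\psi|\le\min(1,p)$, where for $p\le1$ we used $\psi'/\psi<-1$. The quantity $B^2=v'(x_1)^2+\nu^2v(x_1)^2$ thus satisfies
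$$\delta\rho_0B^2=(\psi'+\psi)^2+\nu^2\psi^2\le6p^2 .$$

Equation (19) also gives $(v'^2+\nu^2v^2)'=-2(\rho'/\rho)v'^2\ge0$ for $x\ge0$. Hence $|v|\le B/\nu$ on $[0,x_1]$, and $|v'|\le Be^{2(x-x_1)}$ for $x\ge x_1$. It follows that $|j|\le\delta\rho_0B$ for $x\ge x_1$. Integrating $j'$ back from $x_1$, we get
$$|j|\le\rho_0B(\delta+\nu\delta^2)\le2\rho_0\delta\nu B\qquad(x\ge1).$$
Substitution in (20) gives $|I|\le4\rho_0^2\delta B/\nu$, and so
$$J(E)\le96\rho_0^3\,\delta\,\frac p{1+p^2}\le6\delta .$$
By (18), for all sufficiently small powers $P_0$ the stripe (16) has $\gamma\le7\delta P_0^2$, and $\gamma=0$ for $|k|\le1/2$.

Equation (1) is invariant under $u\to\lambda u(\lambda x,\lambda y,\lambda^2t)$, $V\to\lambda^2V(\lambda x)$. This multiplies the power and the wavenumbers by $\lambda$, and the growth rates by $\lambda^2$. Given $P$, $K$ and $\varepsilon$, choose $\delta$ with $7\delta P^2\le\varepsilon$. Then choose $P_0$ small enough for the bounds above and for $\lambda=P/P_0\ge2K$. The rescaled stripe proves Theorem 3. The price of the attenuation is a narrow, deep channel with sharp edges.

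If a spectral filter is added to Eq. (1) as a term $i\varepsilon u_{yy}$, the stripe is unchanged and the growth rate becomes $\gamma(k)-\varepsilon k^2$. Theorem 3 with $K=1$ then gives complete spectral stabilization at any power, for any $\varepsilon>0$. By Theorem 1, this fails at $\varepsilon=0$.

The estimates also suggest why the residual instability was not seen in Ref. [8], although we have not repeated those computations. There $\mu$ is fixed, so the amplitude falls as the channel deepens. In the weakly nonlinear regime the growth rate is $O(P^2)$. The unstable mode decays at the rate $\operatorname{Im}p=\operatorname{Im}\omega/\operatorname{Re}p$, so it can be far wider than a computational domain.

## VI. Conclusions & Future Challenges

We have shown that no potential $V(x)$ completely stabilizes a positive bright stripe or filament of the hyperbolic NLS equation. The unavoidable growth is quantified by the sharp sum rule (3), which involves only two ground-state energies. For stripes in Gaussian and other rapidly decaying channels, the instability reaches arbitrarily short wavelengths. On the other hand, flat-top channels make it arbitrarily weak at fixed power and expel it from any prescribed band of wavenumbers.

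Several problems remain open. One is to minimize the growth rate when the depth or the smoothness of the channel is constrained. Another is to find a counterpart of (3) for sign-changing profiles, such as the gap solitons of Ref. [7]. A third is to convert the small growth rates of Theorem 3 into lifetime bounds for the nonlinear evolution.

## References

[1] J.-C. Saut and Y. Wang, *On the hyperbolic nonlinear Schrödinger equations*, Adv. Contin. Discrete Models **2024**, 15 (2024).

[2] V. E. Zakharov and A. M. Rubenchik, Sov. Phys. JETP **38**, 494 (1974).

[3] B. Deconinck, D. E. Pelinovsky, and J. D. Carter, Proc. R. Soc. A **462**, 2039 (2006).

[4] D. E. Pelinovsky, E. A. Rouvinskaya, O. E. Kurkina, and B. Deconinck, Theor. Math. Phys. **179**, 452 (2014); arXiv:1307.2976.

[5] D. E. Pelinovsky and J. Yang, *On transverse stability of discrete line solitons*, arXiv:1210.0938.

[6] M. Ma, R. Carretero-González, P. G. Kevrekidis, D. J. Frantzeskakis, and B. A. Malomed, Phys. Rev. A **82**, 023621 (2010); arXiv:1004.3060.

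[7] J. Yang, D. Gallardo, A. Miller, and Z. Chen, *Elimination of transverse instability in stripe solitons by one-dimensional lattices*, arXiv:1205.0767.

[8] L. A. Cisneros-Ake, R. Carretero-González, P. G. Kevrekidis, and B. A. Malomed, Commun. Nonlinear Sci. Numer. Simul. **74**, 268 (2019); arXiv:1812.02260.

[9] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chs. II and VII.

[10] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Ch. XIII.

[11] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955).

[12] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Secs. 3.6 and 6.4.

[13] H. Segur and M. D. Kruskal, Phys. Rev. Lett. **58**, 747 (1987).

[14] P. Deift and E. Trubowitz, Commun. Pure Appl. Math. **32**, 121 (1979).
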